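\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb}
\usepackage[round,authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Sums of seven cubes]{A short proof that every integer greater than $454$\\ is a sum of seven non-negative cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siksek proved Jacobi's conjecture that only seventeen positive integers, the largest being $454$, need more than seven positive cubes. His proof combines Ramar\'e's theorem for integers above $\exp(524)$, the theorems of Boklan and Elkies for even integers, and about $31{,}000$ hours of computation. We give a short proof that uses none of these. The integers above $10^{34}$ fall into six cases, each settled by congruences that can be checked by hand. The inputs are classical results on ternary quadratic forms, the known verification up to $10^{34}$, a Bertrand-type theorem, and existing data on primes below $10^{10}$.
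\end{abstract}
\maketitle

\section{Historical Introduction}

Throughout, \textbf{a cube is the cube of a non-negative integer}. From a table prepared by Dase, \citet{Jacobi} was led to believe that seven cubes suffice for every integer beyond $454$. \citet{Linnik} proved that they suffice from some point on, and \citet{Watson} found a much shorter argument. An explicit starting point was given by \citet{McCurley}, and \citet{Ramare} lowered it to $\exp(524)$. At the other end, the computations of \citet{BRZ} and \citet{DHL} settle the integers up to $10^{34}$.

\medskip

The range in between was first attacked one congruence class at a time. \citet{BRZ} treated certain classes modulo $9\cdot 37$. \citet{BE} brought in regular ternary forms other than $x^2+y^2+z^2$ and treated the multiples of $4$, and \citet{Elkies} then treated the remaining even integers. Elkies also announced joint work with Boklan on the classes $0,\pm2 \pmod 9$ and $\pm1 \pmod{18}$. None of this reaches the odd integers congruent to $\pm3$ or $\pm4$ modulo $9$.

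\medskip

The conjecture was finally proved by \citet{Siksek}, and we know of no other proof. He cuts the range between $10^{34}$ and $\exp(524)$ into $4227$ intervals, and sieves the odd integers in each with a large set of moduli. This took about $31{,}000$ hours of processor time.

\begin{thm}[Siksek]\label{thm:main}
A positive integer is a sum of seven cubes unless it is one of
\[
15,\ 22,\ 23,\ 50,\ 114,\ 167,\ 175,\ 186,\ 212,\ 231,\ 238,\ 239,\ 303,\ 364,\ 420,\ 428,\ 454.
\]
\end{thm}

We show that the method of Boklan and Elkies, with suitable coefficients, handles every integer above $10^{34}$, odd or even. The proof does not use Ramar\'e's bound, the earlier theorems on congruence classes, or any result of Siksek's paper. It involves no new machine computation, but it does quote existing ones, which we have not repeated. One is the verification up to $10^{34}$, on which Siksek also relies. The others concern only primes below $10^{10}$ in residue classes modulo $360$, $375$ and $2025$. Everything we quote is stated in Theorems~\ref{thm:small}, \ref{thm:forms} and~\ref{thm:primes}.

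\section{The Main Criterion}\label{sec:criterion}

\begin{thm}\label{thm:small}
Theorem~\ref{thm:main} holds for the integers up to $10^{34}$.
\end{thm}

Up to $2.5\times10^{26}$ this is contained in Dase's table and \citet[Theorem~1 and Lemma~3]{BRZ}. \citet{DHL} show that five cubes suffice between $1\,290\,741$ and $10^{16}$, and two greedy subtractions of a cube then give the rest; see \citet[p.~60]{Ramare}.

For larger integers we use the following version of \citet[Proposition~1]{BE}.

\begin{lem}\label{lem:criterion}
Let $N$, $P$, $K$ and $c_1\le c_2\le c_3$ be positive integers. Put
\[
C=c_1^3+c_2^3+c_3^3,\qquad L=C+4K^3,\qquad U=C+3c_1^3,
\]
and suppose that
\begin{equation}\label{eqn:window}
L\le 4N/P^3\le U.
\end{equation}
Let $t$ be an integer with $0\le t<KP$, and define $Q$ by
\begin{equation}\label{eqn:Q}
3PQ=4(N-t^3)-CP^3 .
\end{equation}
Then $Q>0$. If there are integers $y_1$, $y_2$, $y_3$ with
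\begin{equation}\label{eqn:rep}
Q=c_1y_1^2+c_2y_2^2+c_3y_3^2,\qquad y_i\equiv c_iP \pmod 2,
\end{equation}
then $N$ is a sum of seven cubes.
\end{lem}

\begin{proof}
The hypotheses give $0<Q\le c_1^3P^2$. If \eqref{eqn:rep} holds, then $c_iy_i^2\le c_i^3P^2$, so the six numbers $(c_iP\pm y_i)/2$ are non-negative integers. Their cubes add up to
\[
\sum_{i=1}^3\frac{(c_iP)^3+3c_iPy_i^2}{4}=\frac{CP^3+3PQ}{4}=N-t^3.\qedhere
\]
\end{proof}

\section{Plan for the paper}\label{sec:plan}

Suppose that Theorem~\ref{thm:main} is false, and let $N$ be the least counterexample. Then $N>10^{34}$. Moreover $N$ is not divisible by $8$, $27$ or $125$, since a representation of $N/k^3$ yields one of $N$. We fix this $N$ from now on. It belongs to exactly one row of Table~\ref{table:cases}, and that row supplies the parameters for Lemma~\ref{lem:criterion}.

\begin{table}[h]
\caption{The six cases. In Case 3 we take $d=\gcd(N,25)$. In Case 6 we take $d=20$ if $4\mid N$, and $d=10$ otherwise.}
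\label{table:cases}
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cc|c|c|c|r|r|r|r|}
\hline
Case & $N \bmod 9$ & & $(c_1,c_2,c_3)$ & $d$ & $K$ & $C$ & $L$ & $U$ & $q$\\
\hline
1 & $0$ & & $(3,3,4)$ & $3$ & $2$ & $118$ & $150$ & $199$ & $360$\\
2 & $\pm2$ & & $(8,9,9)$ & $1$ & $6$ & $1970$ & $2834$ & $3506$ & $360$\\
3 & $\pm4$ & $5\mid N$ & $(8,8,9)$ & $5,\,25$ & $6$ & $1753$ & $2617$ & $3289$ & $360$\\
4 & $\pm4$ & $5\nmid N$ & $(25,25,27)$ & $2$ & $15$ & $50933$ & $64433$ & $97808$ & $2025$\\
5 & $\pm1,\pm3$ & $5\nmid N$ & $(100,144,225)$ & $1$ & $90$ & $15376609$ & $18292609$ & $18376609$ & $375$\\
6 & $\pm1,\pm3$ & $5\mid N$ & $(40,45,72)$ & $10,\,20$ & $36$ & $528373$ & $714997$ & $720373$ & $360$\\
\hline
\end{tabular}
\end{table}

Call a positive integer $p$ \textbf{admissible} if it is squarefree, coprime to $10$, and has only prime factors $\equiv2\pmod 3$. Every integer is a cube modulo such a $p$. The use of these moduli in place of primes follows \citet{Elkies}.

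\begin{prop}\label{prop:modulus}
In each row of Table~\ref{table:cases}, every invertible residue class modulo $q$ contains an admissible $p$ for which $P=dp$ satisfies \eqref{eqn:window}.
\end{prop}

Section~\ref{sec:forms} collects what we need about ternary forms, and Section~\ref{sec:modulus} proves Proposition~\ref{prop:modulus}. In Sections~\ref{sec:easy} and~\ref{sec:hard} we choose the class of $p$ and the integer $t$ so that \eqref{eqn:rep} is soluble, which contradicts the choice of $N$.

The coefficients $c_i$ have to be large, to leave room for $t$, whereas the forms whose values are known have small coefficients. We reconcile the two by forcing a square factor into $Q$ through the choice of $P$, an idea found in \citet{Watson}. In Case~6 this fails for one class in $32$, and a second triple covers that class. This last step is a very small instance of Siksek's idea of letting several constructions make up for one another's failures.

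\section{Some Properties of Ternary Forms}\label{sec:forms}

The following statements are read off from the classical list of regular diagonal forms and their excluded progressions; see \citet{JP} and \citet[Table~5, pp.~112--113]{Dickson}.

\begin{thm}\label{thm:forms}
A positive integer $n$ is represented over the integers by
\begin{enumerate}
\item[(a)] $x^2+y^2+3z^2$, unless $n$ has the form $9^k(9l+6)$;
\item[(b)] $3x^2+3y^2+4z^2$, unless $n$ has the form $4l+1$ or $9^k(3l+2)$;
\item[(c)] $x^2+y^2+16z^2$, if $n\equiv1\pmod 4$;
\item[(d)] $x^2+16y^2+16z^2$, if $n\equiv1\pmod 8$;
\item[(e)] $5x^2+8y^2+40z^2$, unless $n$ has the form $4l+2$, $4l+3$, $8l+1$, $32l+12$ or $25^k(5l\pm1)$.
\end{enumerate}
\end{thm}

We also need two forms that are not on that list. We reach them by the familiar device of applying a rational automorphism to a known representation.

\begin{lem}\label{lem:forty}
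Every positive integer $n\equiv1\pmod{40}$ is represented by both
\[
x^2+32y^2+32z^2\qquad\text{and}\qquad x^2+16y^2+64z^2 .
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:forms}(d), $n=x^2+16(y^2+z^2)$, where $x$ is odd. If $y+z$ is even, then $y^2+z^2$ is twice a sum of two squares, and the first form represents $n$. If $y+z$ is odd, then $y$ or $z$ is even, and the second form represents $n$. If $y=z=0$, both do. So we may assume that $(y,z)\ne(0,0)$, and it is enough to find representations with both parities of $y+z$.

We may suppose that $5$ does not divide both $y$ and $z$. Indeed, write $y+iz=5^k\omega$ in $\mathbb{Z}[i]$ with $5\nmid\omega$, choose $\pi=2\pm i$ with $\overline{\pi}\nmid\omega$, and replace $y+iz$ by $\pi^{2k}\omega$.

Now $x^2+y^2+z^2\equiv1\pmod5$, and the squares modulo $5$ are $0$ and $\pm1$. If neither $y^2$ nor $z^2$ were $1$ modulo $5$, then $x^2$ would be $2$ or $3$ modulo $5$. So we may take $z^2\equiv1$, whence $x^2\equiv-y^2\equiv(3y)^2 \pmod 5$. After changing the sign of $y$ if necessary, $x\equiv3y\pmod5$. Then
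\[
x'=\frac{3x+16y}{5},\qquad y'=\frac{x-3y}{5}
\]
are integers with $x'^2+16y'^2=x^2+16y^2$ and $y'\equiv y+1\pmod2$.
\end{proof}

\section{Finding the Modulus}\label{sec:modulus}

We shall take $p$ to be a prime below $10^{10}$, which fixes its class and its precise size, times a cofactor whose size matters only roughly. As usual, $\theta(x;q,a)$ is the sum of $\log\ell$ over the primes $\ell\le x$ with $\ell\equiv a\pmod q$.

\begin{thm}\label{thm:primes}
Let $\gcd(a,q)=1$.
\begin{enumerate}
\item[(a)] Let $\ell'<\ell$ be consecutive primes in the class $a$ modulo $q$. If $q<1000$ and $\ell<10^{10}$, then $\ell-\ell'\le\varphi(q)\log^2\ell$. If $q<20000$ and $\ell<10^{9}$, then $\ell-\ell'\le2\varphi(q)\log^2\ell$.
\item[(b)] If $q\le10^5$ and $1\le x\le10^{10}$, then $\lvert\theta(x;q,a)-x/\varphi(q)\rvert\le2.072\sqrt{x}$.
\item[(c)] If $x\ge7$, there is a prime $\equiv2\pmod3$ between $x$ and $2x$.
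\end{enumerate}
\end{thm}

Part (a) is the outcome of the search for record gaps reported in \citet[\S7.4]{Kourbatov}; see also \citet{KW}. In the first range no gap exceeds $\varphi(q)\log^2\ell$. The few that do so in the second range are tabulated there, and the factor $2$ absorbs them. Part (b) is contained in \citet[Theorem~1.9]{BMOR}, and part (c) is due to \citet{Breusch}.

We attach the following constants to our three values of $q$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
q & w & \kappa & x_0 & x_1 & Y & X_0\\
\hline
360 & 0.002 & 96 & 1.7\times10^7 & 9.9\times10^9 & 10^{10} & 1.9\times10^8\\
375 & 0.0015 & 200 & 5\times10^7 & 9.9\times10^9 & 10^{10} & 10^9\\
2025 & 0.1 & 2160 & 10^7 & 8\times10^8 & 10^{9} & 2\times10^9\\
\hline
\end{array}
\]

\begin{lem}\label{lem:prime}
If $x_0\le x\le x_1$, then every invertible class modulo $q$ contains a prime $\ell$ with $x<\ell\le(1+w)x$.
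\end{lem}

\begin{proof}
We have $x_0/\varphi(q)>2.072\sqrt{x_0}$ and $(Y-x_1)/\varphi(q)>4.144\sqrt{Y}$. By Theorem~\ref{thm:primes}(b), the class contains a prime below $x_0$ and a prime between $x_1$ and $Y$. It therefore contains consecutive primes $\ell'\le x<\ell<Y$, and part (a) gives $\ell-x\le\kappa\log^2\ell$. As $\kappa\log^2Y<x_0$, it follows that $\ell<2x$, and so
\[
\ell-x\le\kappa\log^2(2x)\le wx .
\]
The last inequality holds at $x=x_0$, because $\log^2(2x_0)<340$ and $340\kappa\le wx_0$. It persists for larger $x$, because $x/\log^2(2x)$ is increasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
Let the class be $a$ modulo $q$, and put $X=(4N/U)^{1/3}/d$. Each row of Table~\ref{table:cases} satisfies
\[
U(dX_0)^3\le4\times10^{34},\qquad (1+w)^3L\le U .
\]
The first inequality gives $X\ge X_0$. By the second, it is enough to find an admissible $p\equiv a\pmod q$ with $X<p\le(1+w)X$.

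If $a\equiv1\pmod3$, let $G=\{11,17,23,\dots\}$ be the set of primes $\equiv2\pmod3$ from $11$ on. If $a\equiv2\pmod3$, let $G=\{1,187,253,\dots\}$ consist of $1$ and the products of $11$ with the larger of those primes. Let $g$ be the least element of $G$ for which $x=X/g\le x_1$. We claim that $x\ge x_0$.
\begin{itemize}
\item If $g=1$ or $11$, then $x\ge X_0/11\ge x_0$.
\item If $g=187$, then $x\ge\max(X_0,x_1)/187\ge x_0$.
\item Otherwise the element of $G$ before $g$ exceeds $g/2$ by Theorem~\ref{thm:primes}(c), so $x>x_1/2$.
\end{itemize}
Lemma~\ref{lem:prime} now gives a prime $\ell$ with $g\ell\equiv a\pmod q$ and $X<g\ell\le(1+w)X$. Since $3\mid q$, our choice of $G$ makes $\ell\equiv2\pmod3$. Thus $p=g\ell$ is admissible unless $\ell\mid g$.

If $\ell\mid g$, we are in the third case, and $g$ has a prime factor above $x_1/2$. We then use instead the least $g\in G$ with $X/g\le x_1/4$. This $g$ is larger, so it is a prime above $x_1/2$ or $11$ times such a prime. Also $X/g>x_1/8\ge x_0$, so Lemma~\ref{lem:prime} applies again. The new $\ell$ lies strictly between $11$ and $x_1/2$, and so does not divide $g$.
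\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $N\equiv0,\pm2,\pm4 \pmod 9$}\label{sec:easy}

In each case we impose conditions on $p$ modulo divisors of $q$, and take $P=dp$ from Proposition~\ref{prop:modulus}. We fix a cube root of $N$ modulo $p$ and always require $t$ to lie in its class. Then $p$ divides the right-hand side of \eqref{eqn:Q}, so only the primes $2$, $3$ and $5$ need attention. Unless we say otherwise, $t$ is the least non-negative integer meeting all the stated congruences.

Recall that cubing permutes the units modulo a power of $2$ or of $5$. For $k\ge2$, a residue $\equiv\pm1\pmod9$ is a cube modulo $3^k$, and its cube roots form one class modulo $3^{k-1}$. Reducing \eqref{eqn:Q} modulo $8$ shows that
\begin{equation}\label{eqn:eight}
Q\equiv C\pmod 8\qquad\text{if $P$ is odd and $t\equiv N+C\pmod2$.}
\end{equation}

\subsection*{Case 1: $9\mid N$}
Here $c=(3,3,4)$ and $P=3p$. As $27\nmid N$, we may take $p\equiv N/9\pmod3$. Take $t\equiv N\pmod6$, so that $t<6p=2P$. Then
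\[
Q=\frac{4(N-t^3)}{9p}-354p^2\equiv1\pmod3,
\]
and $Q\equiv6\pmod8$ by \eqref{eqn:eight}. Theorem~\ref{thm:forms}(b) gives $Q=3x^2+3y^2+4z^2$. Reduction modulo $8$ shows that $x$ and $y$ are odd and $z$ is even, so $(x,y,z)$ solves \eqref{eqn:rep}.

\subsection*{Case 2: $N\equiv\pm2\pmod9$}
Here $c=(8,9,9)$, $P=p$ and $C\equiv-1\pmod{27}$. As $-4N\equiv\pm1\pmod9$, we may choose $p$ modulo $9$ so that $Cp^3\equiv4N\pmod{27}$. Take $3\mid t$ and $t\equiv N\pmod2$, so that $t<6P$. Then $9\mid Q$, and $Q\equiv2\pmod8$ by \eqref{eqn:eight}. Thus $Q=18n$ with $n\equiv1\pmod4$. Theorem~\ref{thm:forms}(c) gives $n=x^2+y^2+16z^2$, where $x+y$ is odd, and $(6z,\,x+y,\,x-y)$ solves \eqref{eqn:rep}.

\subsection*{Case 3: $N\equiv\pm4\pmod9$ and $5\mid N$}
Here $c=(8,8,9)$, $P=dp$ with $d=\gcd(N,25)$, and $C\equiv-2\pmod{27}$. As $-2N\equiv\pm1\pmod9$ and $5\nmid N/d$, we may choose $p$ modulo $45$ so that
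\[
CP^3\equiv4N\pmod{27},\qquad p\equiv2N/d\pmod5 .
\]
Take $15\mid t$ and $t\equiv N+1\pmod2$, so that $t<30p\le6P$. Then $Q=9n$ for an integer $n$. Dividing \eqref{eqn:Q} by $d$ gives $27pn\equiv4N/d\pmod5$, so $n\equiv1\pmod5$. Also $n\equiv1\pmod8$ by \eqref{eqn:eight}. Lemma~\ref{lem:forty} gives $n=x^2+32y^2+32z^2$, and $(6y,6z,x)$ solves \eqref{eqn:rep}.

\subsection*{Case 4: $N\equiv\pm4\pmod9$ and $5\nmid N$}
Here $c=(25,25,27)$, $P=2p$, $2C\equiv4\pmod9$ and $5\nmid C$. We may therefore choose $p$ modulo $25\cdot81=2025$ so that
\[
2Cp^3\equiv N\pmod{25},\qquad 2Cp^3\equiv82N\pmod{243}.
\]
In particular $p\equiv N\pmod3$. Take $t=15s$ with $s\equiv N\pmod2$, so that $t<30p=15P$. Then
\[
n=\frac{Q}{900}=\frac{N-2Cp^3-t^3}{1350p}
\]
is an integer, and
\[
50pn\equiv-3N-125s^3\pmod9 .
\]
If $3\nmid s$ then $3\nmid n$, and if $3\mid s$ then $n\equiv3\pmod9$. Either way, Theorem~\ref{thm:forms}(a) gives $n=x^2+y^2+3z^2$, and $(6x,6y,10z)$ solves \eqref{eqn:rep}.

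\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:hard}

Now let $N\equiv\pm1$ or $\pm3\pmod9$. In both remaining rows $C\equiv1\pmod9$. Choose $p$ modulo $3$ so that $P\equiv-1\pmod3$ if $N\equiv1,3\pmod9$, and $P\equiv1\pmod3$ otherwise. Then
\[
N-CP^3/4\equiv N+2P^3\equiv\pm1\pmod9 .
\]
Hence there is a class of $t$ modulo $9$ on which
\begin{equation}\label{eqn:nine}
4(N-t^3)\equiv CP^3\pmod{27}.
\end{equation}
We impose these conditions on $p$ and $t$ throughout this section.

\subsection*{Case 5: $5\nmid N$}
Here $c=(100,144,225)$ and $P=p$. As $5\nmid CN$, Hensel's lemma lets us choose $p$ modulo $125$ so that
\[
Cp^3+50p\equiv4N\pmod{125}.
\]
Take $5\mid t$ and $t\equiv N+1\pmod2$, so that $t<90P$. By \eqref{eqn:nine} and the choice of $p$, we have $Q=225n$ for an integer $n$, and $675pn\equiv50p\pmod{125}$. Thus $n\equiv1\pmod5$. Also $n\equiv1\pmod8$ by \eqref{eqn:eight}. Lemma~\ref{lem:forty} gives $n=x^2+16y^2+64z^2$, and $(6y,10z,x)$ solves \eqref{eqn:rep}.

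\subsection*{Case 6: $5\mid N$}
Here $c=(40,45,72)$ and $C\equiv21\pmod{32}$. Write $P=2r$, so that $r=10p$ if $4\mid N$ and $r=5p$ otherwise. Require $5\mid t$ and $t\equiv N\pmod2$. With $n=Q/36$, equation \eqref{eqn:Q} becomes
\begin{equation}\label{eqn:n}
54rn=N-t^3-2Cr^3,
\end{equation}
and our conditions on $t$ make $n$ an integer. If $n=5x^2+8y^2+40z^2$, then $(6z,2x,2y)$ solves \eqref{eqn:rep}.

By \eqref{eqn:n} we have $54(r/5)n\equiv N/5\pmod{25}$. If $25\mid N$, then $5$ divides $n$ exactly once. If $25\nmid N$, we choose $p$ modulo $5$ so that $n\equiv2\pmod5$. In neither case does $n$ have the form $25^k(5l\pm1)$, whichever $t$ is used. By Theorem~\ref{thm:forms}(e), we are done if
\begin{equation}\label{eqn:good}
n\equiv5\pmod8,\qquad\text{or}\qquad 4\mid n\ \text{ and }\ n\not\equiv12\pmod{32}.
\end{equation}

\medskip

\noindent\emph{Suppose that $N$ is even.} Write $N=2^eN'$ with $N'$ odd and $e\in\{1,2\}$, so that $2r=2^e\cdot5p$. Take $4\mid t$, so that $t<180p\le18P$. Dividing \eqref{eqn:n} by $2^e$ and reducing modulo $8$ gives
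\[
n\equiv r^2-pN'\pmod8 .
\]
If $e=1$, choose $p\equiv N'\pmod8$, which makes $n\equiv0\pmod8$. If $e=2$, choose $p\equiv-N'\pmod8$, which makes $n\equiv5\pmod8$. In both cases \eqref{eqn:good} holds.

\medskip

\noindent\emph{Suppose that $N$ is odd.} Choose $p$ modulo $4$ so that $r\equiv-N\pmod4$. Then $N\equiv(rT)^3\pmod{64}$ for some $T\equiv3\pmod4$. Our conditions on $t$ describe one class modulo $90p=18r$. As $36P=72r$, Lemma~\ref{lem:criterion} allows four values
\[
t_i=t_0+18ri\qquad(i=0,1,2,3).
\]
Write $t_i\equiv r(T+2u_i)\pmod{64}$ with $u_i=u_0+9i$. For $t=t_i$ and $u=u_i$, equation \eqref{eqn:n} and the identity $(T+2u)^3-T^3=6u(T+u)^2+2u^3$ give
\[
5n\equiv r^2E\pmod{32},\qquad\text{where } E=3u(T+u)^2+u^3+21 .
\]
There are two useful kinds of $u$.
\begin{itemize}
\item If $u\equiv4\pmod8$, then $E\equiv1\pmod8$, and so $n\equiv5\pmod8$.
\item If $u=4j-1$, then $(T+u)^2\equiv4\pmod{32}$, and so
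\[
E\equiv u^3+12u+21\equiv12j+8\pmod{32}.
\]
Thus $4\mid n$. Moreover $n\equiv12\pmod{32}$ only if $E\equiv28\pmod{32}$, that is, only if $j\equiv7\pmod8$ and $u\equiv27\pmod{32}$.
\end{itemize}
One of the four $u_i$ is $3$ modulo $4$, and the corresponding $t_i$ gives \eqref{eqn:good} unless $u_i\equiv27\pmod{32}$. If $u_i\equiv27\pmod{32}$ and $i<3$, then $u_{i+1}\equiv4\pmod8$, and $t_{i+1}$ gives \eqref{eqn:good}. The only possibility left is $u_3\equiv27\pmod{32}$. Then $u_0\equiv0\pmod{32}$, and therefore
\begin{equation}\label{eqn:last}
t_0^3\equiv N\pmod{64}.
\end{equation}

In this event we keep $P$ and $K=36$, take $t=t_0$, and apply Lemma~\ref{lem:criterion} to the triple $(48,48,64)$. Its constants are $C'=483328$, $L'=669952$ and $U'=815104$. Since $L'<L<U<U'$, condition \eqref{eqn:window} still holds. Write the new value of $Q$ as $64n'$, so that
\[
96rn'=N-t_0^3-2C'r^3 .
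\]
Comparison with \eqref{eqn:n} gives
\[
16n'=9n+15015r^2,
\]
which is an integer divisible by $3$ but not by $9$. By \eqref{eqn:last} and the fact that $64\mid C'$, we also have $64\mid96rn'$. Hence $n'$ is an even integer that is divisible by $3$ but not by $9$. Theorem~\ref{thm:forms}(b) gives $n'=3x^2+3y^2+4z^2$, and $(2x,2y,2z)$ solves \eqref{eqn:rep} for the new triple.

\medskip

In every case $N$ is a sum of seven cubes, contrary to its choice. This proves Theorem~\ref{thm:main}. \qed

\end{document}
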